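\documentclass[aps,pre,reprint,nofootinbib]{revtex4-1}
\usepackage{times}
\usepackage{amsmath,amssymb}
\def\rd{{\rm d}}
\def\mQ{{\bf Q}}
\def\mPi{\mbox{\boldmath$\Pi$}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\fS{\mathfrak{S}}
\def\fA{\mathfrak{A}}
\def\diag{\operatorname{diag}}
\def\sech{\operatorname{sech}}

\begin{document}

\title{Detailed Balance, an Abel--Ruffini Theorem, and a Symmetric Eigenvalue Problem for the Entropy of Markov Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a continuous-time Markov chain with detailed balance, the entropy function of the counting frequencies $\{\nu_i\}$ is a quadratic form in $\{\sqrt{\nu_i}\}$, and its convex dual is a symmetric eigenvalue problem. We determine what remains of these two facts in a driven chain. For every finite irreducible chain with two-way transitions, the entropy function can be written in radicals if and only if detailed balance holds; a driven chordless cycle of length $m$ makes equations of degree exponential in $m$ unavoidable. The eigenvalue problem, in contrast, extends to all irreducible chains with $n$ states: $\{\sqrt{\nu_i}\}$ is the ground state of a symmetric matrix selected by an exact semidefinite program of size $O(n^3\log n)$. Cycle affinities give a sharp bound on the error of truncating this program.
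\end{abstract}

\maketitle

The fractions of time $\{\nu_i\}$ that a Markov chain spends in its states obey a law of large numbers, and the associated large deviation rate function (LDRF) $I(\nu)$ serves as an entropy function \cite{dv1}. Commons, Yang, and Qian \cite{cyq} read its Legendre-Fenchel transform (LFT) as a free energy in the sense of Gibbs. For a chain with detailed balance they evaluated $I$ as a quadratic form in $\{\sqrt{\nu_i}\}$, a type of formula that goes back to Donsker and Varadhan \cite{dv1,dupuis}. From it they obtained a symmetric eigenvalue problem with eigenvector $\{\sqrt{\nu_i}\}$.

Less is available for a driven chain. Qian \cite{qian} continued the duality with a nonsymmetric tilted matrix, whose left and right eigenvectors multiply to give $\nu$. Kaiser, Jack, and Zimmer \cite{kjz} placed $I$ between two explicit quadratic forms. To our knowledge it has not been decided whether a driven chain with two-way transitions, perhaps one with specially tuned rates, can have an explicit entropy function. Degrees or Galois groups are known for several related problems with generic data: Kuramoto rings \cite{cdm}, matrix scaling \cite{rowland}, inscribed pentagons \cite{varfolomeev}, and sparse polynomial systems \cite{esterov}. A statement about generic rates cannot settle the question, since the chains with detailed balance are themselves nongeneric exceptions.

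We show that they are the only exceptions, and we bound from below the degree of the equations that any formula for $I$ must solve. We then remove the hypothesis of detailed balance from the eigenvalue problem of \cite{cyq}. That problem becomes the first level of a hierarchy of semidefinite programs, which is exact for every chain at level $\lceil\log_2n\rceil$. The two results are statements (A) and (B) below.

{\bf\em The entropy function and its dual, as currently known |}
Let $\mQ=\{q_{ij}\}$ be an irreducible transition rate matrix on $n\ge2$ states, with $k_i=-q_{ii}$. The rates are arbitrary fixed numbers throughout. The LDRF per unit time is \cite{dv1}
\begin{equation}
 I(\nu)=\sum_ik_i\nu_i-W(\nu),\quad
 W(\nu)=\inf_{g>0}\sum_{i\ne j}\nu_iq_{ij}\frac{g_j}{g_i}.
\label{ldrf}
\end{equation}
We use (\ref{ldrf}) for all $\nu\ge0$, so that $I$ is homogeneous of degree $1$. For $\nu>0$, irreducibility makes the last sum coercive in $\log g$ modulo constants, with a positive definite Hessian. The minimizer is thus unique up to scale, and $W$ is real analytic by the implicit function theorem. At the minimizer the fluxes
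\begin{equation}
 C_{ij}=\nu_iq_{ij}g_j/g_i\qquad(i\ne j)
\label{flux}
\end{equation}
form a circulation, $\sum_jC_{ij}=\sum_jC_{ji}$, whose total is $W$.

The free energy is the LFT over probability vectors,
\begin{equation}
 \Xi(u)=\min_\nu\Big\{\sum_iu_i\nu_i+I(\nu)\Big\}.
\label{lft}
\end{equation}
It is the eigenvalue of $\diag(u)-\mQ$ that has positive left and right eigenvectors $l$ and $r$. With $\sum_il_ir_i=1$, the minimum is attained at $\nu_i^*=l_ir_i$ \cite{dv2,qian}.

A {\em cycle} $\gamma$ of the chain is a closed sequence of allowed jumps through $|\gamma|$ distinct states. Its {\em affinity} $\cA_\gamma$ is the sum of $\log(q_{ij}/q_{ji})$ over its jumps $i\to j$, and is $+\infty$ if one of them cannot be reversed. The cycle is {\em chordless} if no transition joins two of its nonconsecutive states. The chain is {\em two-way} if $q_{ij}>0$ implies $q_{ji}>0$. By Kolmogorov's criterion, detailed balance holds exactly when all affinities vanish \cite{kelly}. In that case \cite{cyq}
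\begin{equation}
 I(\nu)=\sum_{i,j}\sqrt{\nu_i}\,\hat\Pi_{ij}\sqrt{\nu_j},
\label{db}
\end{equation}
where $\hat\Pi_{ii}=k_i$ and $\hat\Pi_{ij}=-\sqrt{q_{ij}q_{ji}}$ for $i\ne j$. With the sign convention in (\ref{lft}), $\Xi(u)$ is then the lowest eigenvalue of $\hat{\mPi}+\diag(u)$.

{\bf\em The meaning of a closed formula |}
We allow arithmetic operations, complex constants, radicals of any order, and the solution of equations of degree at most $d$. For a set of variables $t$, let $E_d(t)$ be the smallest field between $\C(t)$ and its algebraic closure that is closed under these operations, with all roots included at each step. It is a normal extension of $\C(t)$.

Call a function $\phi$ on a real open set {\em $d$-solvable} if $P(t,\phi(t))=0$ for some nonzero polynomial $P(t,T)$ whose roots in $T$ all lie in $E_d(t)$. Any formula of the kind just described gives such a function, and $d\le4$ means solvability by radicals. We need four elementary rules.

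(i) {\em A dominant rational change of variables preserves $d$-solvability, as does adding or multiplying by a rational function.} The change of variables embeds one field of rational functions in another, and the embedding extends to the fields $E_d$. The other two operations are affine substitutions in $T$.

(ii) {\em If $\phi$ is analytic on a connected domain and $d$-solvable on an open subset, then $\phi$ and its partial derivatives are $d$-solvable on the whole domain.} The identity $P=0$ continues analytically. Differentiating the minimal polynomial of $\phi$ shows that the derivatives lie in $\C(t,\phi)$.

(iii) {\em If $\phi(t,\epsilon)$ is $d$-solvable and tends pointwise to $\phi_0(t)$ as $\epsilon\downarrow0$, then $\phi_0$ is $d$-solvable.} Divide $P(t,\epsilon,T)$ by a power of $\epsilon$ so that $P(t,0,T)$ is nonzero. This polynomial vanishes at $T=\phi_0(t)$. The roots of $P$ lie in a finite tower over $\C(t,\epsilon)$ in which every step is cyclic or has degree at most $d$. Extend the $\epsilon$-adic valuation to the tower. The residue fields form a tower of the same kind over $\C(t)$, and cyclic steps are radical by Kummer's theorem. By Gauss's lemma the roots of $P(t,0,T)$ are residues of roots of $P$. They therefore lie in $E_d(t)$.

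(iv) {\em An algebraic function whose minimal polynomial has the symmetric Galois group $\fS_N$, with $N\ge5$ and $N>d$, is not $d$-solvable.} Otherwise its splitting field would lie in a tower of Galois steps, each cyclic or of order at most $d!$. A step replaces the Galois group by a normal subgroup, and the quotient is a quotient of the group of that step. The alternating group $\fA_N$ is simple, nonabelian, and of order greater than $d!$, so it survives every step. This is a contradiction.

{\bf\em A closed formula requires detailed balance |}
For odd $m\ge3$ put
\begin{equation}
 N_m=m\binom{m-1}{(m-1)/2}\ge2^{m-1},
\label{Nm}
\end{equation}
so that $N_3=6$, $N_5=30$, and $N_7=140$. Let $D_m=N_m$ for odd $m$, let $D_4=5$, and let $D_m=N_{m-3}$ for even $m\ge6$.

\medskip
{\bf(A)} {\em Suppose the chain has a chordless cycle of length $m\ge3$ with finite nonzero affinity. Then for $d<D_m$, the function $I$ is not $d$-solvable on any open set of frequencies. In particular, the entropy function of a two-way chain is solvable by radicals if and only if the chain has detailed balance.}
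\medskip

The last sentence follows from the rest. With detailed balance we have (\ref{db}). Without it, take a shortest cycle of nonzero affinity; its length is at least $3$. It has no chord, because a chord would split it into two shorter cycles whose affinities add up to its own.

Exponentials, logarithms, and integrals do not help. A function of several variables that is representable by quadratures has a solvable monodromy group \cite{khovanskii}. The function $I$ is analytic and semialgebraic, hence algebraic, and an algebraic function with solvable monodromy is solvable by radicals.

To prove (A), suppose that $I$ is $d$-solvable on an open subset of the simplex or of the orthant. By homogeneity, (i), and (ii), $W$ is $d$-solvable on the whole positive orthant. Label the cycle $1,\dots,m$ and send the other frequencies to zero, one at a time. These limits commute with the infimum in (\ref{ldrf}), since the sum is nondecreasing in each $\nu_j$. The terms that leave the cycle are then removed by letting $g_j\to0$ outside it. There are no chords, so what remains is the function $W$ of an isolated ring, and it is $d$-solvable by (iii).

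With indices modulo $m$, set
\begin{subequations}
\begin{eqnarray}
 c_i&=&\sqrt{\nu_i\nu_{i+1}q_{i,i+1}q_{i+1,i}},
\label{ci}\\
 e^{\theta_i}&=&\frac{g_{i+1}}{g_i}
 \sqrt{\frac{\nu_iq_{i,i+1}}{\nu_{i+1}q_{i+1,i}}}.
\end{eqnarray}
\end{subequations}
The function $W$ of the ring becomes
\begin{equation}
 F_m(c)=\min\Big\{\sum_{i=1}^m2c_i\cosh\theta_i:\
 \sum_{i=1}^m\theta_i=\alpha\Big\},
\label{ring}
\end{equation}
where $\alpha=\cA_\gamma/2\ne0$. The next three sections show that $d\ge D_m$.

{\bf\em A driven ring of odd length |}
For odd $m$, Eq.~\ref{ci} can be solved for each $\nu_i$ as a constant times a Laurent monomial in $c$. By (i), $F_m(c)$ is $d$-solvable. By (iv), it suffices to prove the following: {\em For every real $\alpha\ne0$, the function $F_m$ has degree $N_m$ over $\C(c)$ and Galois group $\fS_{N_m}$.} We use the classical method of identifying the Galois group with a monodromy group and finding transpositions at simple branch points \cite{harris,esterov}.

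Put $x_i=1/c_i$ and $z_i=e^{\theta_i}$. The minimizer in (\ref{ring}) satisfies
\begin{equation}
 \sinh\theta_i=wx_i,\qquad1\le i\le m,
\label{lagr}
\end{equation}
with a multiplier $w$ that is nonzero because $\alpha\ne0$. Let
\[
 Z=\Big\{(z,w)\in(\C^*)^{m+1}:\ \prod_iz_i=e^\alpha,\ z_i^2\ne1\Big\},
\]
and let $\psi:Z\to(\C^*)^m$ send $(z,w)$ to the $x$ given by (\ref{lagr}). As an open subset of an $m$-dimensional torus, $Z$ is smooth and irreducible.

We first find the degree of $\psi$. Let $x$ stay in a compact subset of $(\C^*)^m$. If $w\to0$, then along a subsequence each $z_i\to\pm1$, which contradicts $e^\alpha\ne\pm1$. If $w\to\infty$, then along a subsequence each $|z_i|$ is of order $|w|$ or $1/|w|$, and a product of an odd number of such factors cannot be constant. Hence $(z,w)$ stays in a compact subset of $Z$. So $\psi$ is proper, and therefore finite.

For generic $x$, Eqs.~\ref{lagr} alone define a smooth curve with $2^m$ sheets over the $w$-line. The function $\prod_iz_i$ has poles only over $w=\infty$, where it is of order $w^{m-2j}$ on $\binom mj$ of the sheets. Since $m$ is odd, it is nonconstant on every component. It therefore takes the value $e^\alpha$ exactly
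\begin{equation}
 \sum_{j<m/2}(m-2j)\binom mj=N_m
\end{equation}
times, never over $w=0$ or $w=\infty$. The sum telescopes, its $j$th term being $m[\binom{m-1}{j}-\binom{m-1}{j-1}]$. Thus $\deg\psi=N_m$. The same number counts the complex equilibria of a generic Kuramoto ring \cite{cdm}.

Next we examine the branching. A vector in the kernel of $\rd\psi$ satisfies $\cosh\theta_i\,\rd\theta_i=\sinh\theta_i\,\rd\log w$ and $\sum_i\rd\theta_i=0$. It is zero if exactly one $\cosh\theta_i$ vanishes, and two of them vanish only in codimension two. At a generic point of any component of the ramification hypersurface, therefore, all $\tau_i=\tanh\theta_i$ are finite and nonzero, and $\sum_i\tau_i=0$. Near that point $\theta_i$ is a holomorphic function of $\log(wx_i)$ with derivative $\tau_i$. In the coordinates $(\log w,\log x)$, $Z$ is the hypersurface $H=\sum_i\theta_i-\alpha=0$, and at the point
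\begin{equation}
 \frac{\partial H}{\partial\log w}=0,\quad
 \frac{\partial^2H}{\partial(\log w)^2}=-\sum_i\tau_i^3,\quad
 \frac{\partial H}{\partial\log x_i}=\tau_i.
\label{fold}
\end{equation}

Suppose that $\sum_i\tau_i^3$ vanished on the whole component. Then $\sum_i\theta_i$, $\sum_i\tau_i$, and $\sum_i\tau_i^3$ would be constant on a set of codimension two in $(\theta,\log w)$-space. Their gradients, with entries $1$, $1-\tau_i^2$, and $3\tau_i^2(1-\tau_i^2)$, would be linearly dependent, so $\tau_i^2$ would take at most two values. The equations $\sum_i\tau_i=\sum_i\tau_i^3=0$ would then make the $\tau_i$ sum to zero within each class of equal $\tau_i^2$. Each class would have even size, which is impossible for odd $m$. Hence, by (\ref{fold}), $\psi$ is locally two-to-one at a generic ramification point, and the branch hypersurface $B$ has conormal $\sum_i\tau_i\,\rd\log x_i$ at its image.

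Since $\psi$ is finite, all ramification points over a generic point of a component of $B$ are of this type. Let $(z,w)$ and $(z',w')$ be two of them. They have the same $x$ and proportional conormals, so there are constants $\kappa,\kappa'$ with $\sinh\theta_i'=\kappa\sinh\theta_i$ and $\cosh\theta_i'=\kappa'\cosh\theta_i$. It follows that
\begin{equation}
 \kappa'^2+(\kappa'^2-\kappa^2)\sinh^2\theta_i=1\quad\text{for all }i.
\end{equation}
The $\sinh^2\theta_i$ are not all equal, because $\sum_i\tau_i=0$ and $m$ is odd. Thus $\kappa^2=\kappa'^2=1$, and $z'$ is one of the four vectors $\pm(z_i)$, $\pm(1/z_i)$. Only $z'=z$ has product $e^\alpha$, so the two points coincide. A small loop around any component of $B$ therefore acts as a transposition.

Let $G$ be the monodromy group of $\psi$, which is transitive because $Z$ is irreducible. Let $G_0$ be the normal subgroup generated by these transpositions and their conjugates. Then $G/G_0$ is a quotient of $\pi_1((\C^*)^m)=\mathbb{Z}^m$. If $G_0$ were intransitive, $\psi$ would factor, away from $B$, through a connected unramified cover of the torus of some prime degree $p$. Some monomial $\prod_ix_i^{e_i}$, with not all $e_i$ divisible by $p$, would then have a single-valued $p$th root on $Z\setminus\psi^{-1}(B)$. But by (\ref{lagr}), a small loop around the removed divisor $z_i=1$ winds this monomial $e_i$ times around zero. This forces $p\mid e_i$ for every $i$. So $G_0$ is transitive. A transitive group generated by transpositions is the full symmetric group, and $G=\fS_{N_m}$.

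Finally, the real minimizer is an analytic section of $\psi$, and it identifies $F_m$ with an element of the function field $\C(Z)$. Since $\fS_{N_m}$ is primitive, either $F_m$ generates $\C(Z)$ over $\C(c)$ or it is rational in $c$. In the second case each $z_i+1/z_i=\partial F_m/\partial c_i$ would be rational. Then $\C(Z)$ would be generated by square roots, and $G$ would be abelian. Hence $F_m$ is a generator, as claimed.

{\bf\em A driven ring of even length $m\ge6$ |}
The $c_i$ are no longer independent. Substitute $\nu_i=s_i^2$. Then $(s_1,c_1,\dots,c_{m-1})$ are rational coordinates for $s$, and
\[
 c_m=\text{const}\times\frac{c_1c_3\cdots c_{m-1}}{c_2c_4\cdots c_{m-2}}.
\]
Put $c_{m-2}=1/\epsilon$ and $c_{m-1}=\eta/\epsilon^2$, with $\eta>0$ a new variable. As $\epsilon\downarrow0$ the last three $c_i$ diverge, and
\begin{equation}
 F_m-2(c_{m-2}+c_{m-1}+c_m)\to F_{m-3}(c_1,\dots,c_{m-3}),
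\end{equation}
with the same $\alpha$. Indeed, setting the last three $\theta_i$ to zero shows that the left side never exceeds the right. The minimizers are therefore bounded, and their last three entries tend to zero. Any limit point is admissible for $F_{m-3}$, which gives the reverse inequality in the limit.

By (i) and (iii), $F_{m-3}$ is $d$-solvable; two more uses of (iii) discard the idle variables $s_1$ and $\eta$. The odd case gives $d\ge N_{m-3}$.

{\bf\em The driven four-state ring |}
Here special rates can lower the degree, and a separate argument is needed. Put $\rho=\nu_2/\nu_4$, $z=g_2/g_4$, and
\[
 a=\frac{q_{14}}{q_{12}},\quad a'=\frac{q_{21}}{q_{41}},\quad
 b=\frac{q_{34}}{q_{32}},\quad b'=\frac{q_{23}}{q_{43}}.
\]
Then $bb'/(aa')=e^{\cA_\gamma}\ne1$. Minimizing over $g_1$ and $g_3$ gives
\begin{equation}
 W=2\min_{z>0}\Big\{\sqrt{\xi_1\ell_a(z)}+\sqrt{\xi_3\ell_b(z)}\Big\},
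\end{equation}
where $\xi_1=\nu_1\nu_4q_{12}q_{41}$, $\xi_3=\nu_3\nu_4q_{32}q_{43}$,
\[
 \ell_a=\frac{(z+a)(z+\rho a')}{z},\quad
 \ell_b=\frac{(z+b)(z+\rho b')}{z}.
\]
The derivatives of $\ell_a$ and $\ell_b$ have no common zero. With $\xi=\xi_3/\xi_1$, the minimizer thus satisfies
\begin{equation}
 \xi=R(z)\equiv\left(\frac{z^2-\rho aa'}{z^2-\rho bb'}\right)^2
 \frac{(z+b)(z+\rho b')}{(z+a)(z+\rho a')}.
\label{R}
\end{equation}
Also $(\nu_1\,\partial W/\partial\nu_1)^2=\xi_1\ell_a(z)$, which is quadratic in $z$. By (ii), the minimizer $z$ is $d$-solvable.

Regard $R$ as a rational function over the algebraic closure $\mathbb{L}$ of $\C(\rho)$. Its degree is $6$, or $5$ if $a=b$ or $a'=b'$; the two equalities cannot both hold. Let $G$ be the Galois group of (\ref{R}) over $\mathbb{L}(\xi)$. It is transitive, since the equation in lowest terms is linear in $\xi$ and hence irreducible. We show that $G$ is the full symmetric group. The same is then true over $\C(\rho,\xi)$, and over its purely transcendental extension $\C(\nu)$, so (iv) gives $d\ge5$.

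Clear the denominators in (\ref{R}) without cancelling, and put $\rho=\epsilon^2$. The scalings $z=\zeta$, $z=\epsilon\zeta$, and $z=\epsilon^2\zeta$ give, to leading order in $\epsilon$ and for $\zeta\ne0$,
\begin{subequations}
\begin{eqnarray}
 \zeta+b&=&\xi(\zeta+a),
\label{sc1}\\
 b(\zeta^2-aa')^2&=&\xi a(\zeta^2-bb')^2,
\label{sc2}\\
 b(aa')^2(\zeta+b')&=&\xi a(bb')^2(\zeta+a').
\label{sc3}
\end{eqnarray}
\end{subequations}
These equations have $1$, $4$, and $1$ simple nonzero roots over $\C(\xi)$. By Hensel's lemma they lift to all six roots $z$, as power series in $\epsilon$ with coefficients in $\C(\xi,\zeta)$. When $R$ has degree $5$, the cancelled root is the first or the last.

The Galois group of the quartic (\ref{sc2}) acts on Puiseux series in $\epsilon$ through their coefficients, fixing $\mathbb{L}(\xi)$. It yields a subgroup $G_1\subset G$ that permutes the four middle roots and fixes the others. The quartic is irreducible because $aa'\ne bb'$, so the middle roots form one orbit. Its fiber over $\xi=b/a$ consists of a double point at $\zeta=\infty$ and the two simple points $\zeta^2=(aa'+bb')/2$. Hence $G_1$ contains a transposition. By Jordan's theorem, a primitive group containing a transposition is symmetric. This settles degree $5$, and it remains to prove primitivity in degree $6$.

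A block of $G$ containing the first root is a union of orbits of $G_1$, whose sizes are $1$, $4$, and $1$. A nontrivial block therefore has size $2$. It would give a subfield of index $2$ in $\mathbb{L}(z)$ containing $R$, and so a M\"obius involution $\iota$ with $R\circ\iota=R$.

This $\iota$ preserves the pair of double zeros $\pm\sqrt{\rho aa'}$ and the pair of double poles $\pm\sqrt{\rho bb'}$. It commutes with $z\mapsto-z$ at these four points, and hence everywhere. So $\iota(z)=-z$, or $\iota(z)=\kappa/z$ for some $\kappa\in\mathbb{L}$. A fixed point of $\iota$ is a ramification point of $R$. Therefore $\iota$ exchanges the simple poles $-a,-\rho a'$, and it exchanges the simple zeros $-b,-\rho b'$. This rules out $\iota(z)=-z$, and it gives $\rho aa'=\kappa=\rho bb'$. That says $\cA_\gamma=0$, contrary to the hypothesis. The proof of (A) is complete.

{\bf\em Repeated square roots |}
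We turn to the eigenvalue problem, and allow one-way transitions from here on. For an array $y=\{y_{ij}\}$, define the symmetric matrix $\mPi(y)$ by
\begin{equation}
 \Pi_{ii}=k_i,\qquad
 \Pi_{ij}=-\tfrac12\big(q_{ij}y_{ij}+q_{ji}y_{ji}\big),\quad i\ne j.
\end{equation}
For $y_{ij}=h_j/h_i$ this is the symmetric part of a diagonal conjugate of $-\mQ$. Optimizing over such conjugates is a classical way to obtain a principal eigenvalue \cite{holland}, but it is nonlinear in $h$. We replace it by linear matrix inequalities that do not depend on the rates.

For $K\ge1$, let $Y_K$ be the set of real arrays $y$ for which there are arrays $y^{(0)}=y,y^{(1)},\dots,y^{(K)}$, all with unit diagonal, such that
\begin{equation}
 \begin{pmatrix}y^{(s)}_{ij}&y^{(s+1)}_{ik}\\[2pt]
 y^{(s+1)}_{ik}&y^{(s)}_{jk}\end{pmatrix}\succeq0
\label{lmi}
\end{equation}
for all states $i,j,k$ and $0\le s<K$. There are $Kn^3$ such constraints. They combine the usual $2\times2$ description of a geometric mean \cite{bental} with the repeated squaring used to find shortest paths \cite{clrs}.

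We claim that {\em $Y_K$ consists of the positive arrays with unit diagonal whose product around every closed walk of at most $2^K$ steps is at least $1$.} Here a walk is any sequence of states, with pauses allowed. By (\ref{lmi}) and induction on $s$, $(y^{(s)}_{ik})^{2^s}$ is at most the product of $y$ along any walk of $2^s$ steps from $i$ to $k$. Taking $s=K$ and $i=k$ proves one direction; positivity follows from $y_{ij}\ge0$ and $y_{ij}y_{ji}\ge1$. Conversely, define $y^{(s)}_{ik}$ as the $2^s$th root of the least such product. Its diagonal is $1$ by hypothesis, and concatenation of walks gives (\ref{lmi}).

{\bf\em The eigenvalue problem without detailed balance |}
Consider the two semidefinite programs
\begin{subequations}
\label{sdp}
\begin{eqnarray}
 I_K(\nu)&=&\sup_{y\in Y_K}\sum_{i,j}\sqrt{\nu_i}\,\Pi_{ij}(y)\sqrt{\nu_j},
\\
 \Xi_K(u)&=&\sup_{y\in Y_K}\lambda_{\min}\big[\mPi(y)+\diag(u)\big],
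\label{sdpb}
\end{eqnarray}
\end{subequations}
and write $I_K=\sum_ik_i\nu_i-W_K$. Let $f_K\in[0,\infty]$ be the largest affinity per step, $\cA_\gamma/|\gamma|$, among the cycles of the chain with $|\gamma|>2^K$. Put $f_K=0$ if there are none.

\medskip
{\bf(B)} {\em For every irreducible chain, every $K\ge1$, and every positive probability vector $\nu$,
\begin{equation}
 W_K(\nu)\le W(\nu)\le\cosh(f_K/2)\,W_K(\nu),
\label{sandwich}
\end{equation}
where the second inequality is void if $f_K=\infty$. Its constant cannot be improved. Both $I_K-I$ and $\Xi_K-\Xi$ lie between $0$ and
\[
 \delta_K=\big[1-\sech(f_K/2)\big]\max_ik_i.
\]
If $f_K=0$, and in particular if $K=\lceil\log_2n\rceil$, then $I_K=I$ and $\Xi_K=\Xi$. Both suprema are then attained, and every maximizer $y$ in (\ref{sdpb}) satisfies}
\begin{equation}
 \sum_j\Big[\Pi_{ij}(y)+\big(u_i-\Xi(u)\big)\delta_{ij}\Big]\sqrt{\nu_j^*}=0.
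\label{eig}
\end{equation}
\medskip

To prove this, take the optimal $g$ and $C$ in (\ref{flux}). Put $h_i=g_i/\sqrt{\nu_i}$ and $v_{ij}=y_{ij}h_i/h_j$. Products around closed walks are unchanged, so
\begin{equation}
 W_K=\inf_{v\in Y_K}\sum_{i\ne j}C_{ij}v_{ij}.
\label{WK}
\end{equation}
The choice $v\equiv1$ gives $W_K\le W$.

For the other inequality assume $f_K<\infty$. We use the cycle decomposition and convexity argument that Pietzonka, Barato, and Seifert \cite{pbs} applied to current fluctuations. The positive part of $J_{ij}=C_{ij}-C_{ji}$ is a circulation. It is thus a sum of constant flows $J_\gamma>0$ around cycles $\gamma$ whose jumps all have $J_{ij}>0$. For each jump $e=(i,j)$ of $\gamma$, assign to $\gamma$ the shares
\[
 C_e^+=\frac{J_\gamma}{J_{ij}}C_{ij},\qquad
 C_e^-=\frac{J_\gamma}{J_{ij}}C_{ji},
\]
so that $C_e^+-C_e^-=J_\gamma$. These shares exhaust $C$, apart from pairs with $C_{ij}=C_{ji}$. We compare the contribution of each piece to (\ref{WK}) with its value at $v\equiv1$.

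A pair with $C_{ij}=C_{ji}$ loses nothing, since $v_{ij}+v_{ji}\ge2$. A cycle contributes
\[
 J_\gamma\sum_ev_e+\sum_eC_e^-(v_e+v_{\bar e}),
\]
where $\bar e$ is the reversed jump. If $|\gamma|\le2^K$, then $\prod_ev_e\ge1$ gives $\sum_ev_e\ge|\gamma|$, and again nothing is lost.

If $|\gamma|>2^K$, put $\chi_e=\log(C_e^+/C_e^-)>0$. The factors $\nu$ and $g$ cancel around the cycle, so the mean of the $\chi_e$ is $\bar\chi=\cA_\gamma/|\gamma|\le f_K$. At $v\equiv1$ the cycle contributes $J_\gamma\sum_e\coth(\chi_e/2)$. For any $v\in Y_K$ it contributes at least
\[
 \sum_e2\sqrt{C_e^+C_e^-}=J_\gamma\sum_e\frac1{\sinh(\chi_e/2)}.
\]
On $(0,\infty)$, $\tanh$ is concave and $\coth$ is convex. The relative loss is therefore at most
\begin{equation}
 \frac{\sum_e\tanh(\chi_e/4)}{\sum_e\coth(\chi_e/2)}
 \le\tanh\frac{\bar\chi}4\tanh\frac{\bar\chi}2
 =1-\sech\frac{\bar\chi}2.
\end{equation}
Summing over the pieces proves (\ref{sandwich}). Taking $g\equiv1$ in (\ref{ldrf}) shows $W\le\max_ik_i$, so $0\le I_K-I\le\delta_K$. If $f_K=0$, then $v\equiv1$ is optimal.

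For the free energy, take instead $h_i=\sqrt{r_i/l_i}$ and $y_{ij}=h_j/h_i$, which lies in $Y_K$. The matrix with entries $(u_i\delta_{ij}-q_{ij})h_j/h_i$ has $\sqrt{\nu^*}$ as both a left and a right eigenvector, with eigenvalue $\Xi(u)$. So does its symmetric part, $\mPi(y)+\diag(u)$. The off-diagonal entries are nonpositive, so this positive eigenvector belongs to the lowest eigenvalue. Thus $\Xi_K\ge\Xi$. Conversely, for any $y\in Y_K$, the Rayleigh quotient at $\sqrt{\nu^*}$ gives
\begin{eqnarray}
 \lambda_{\min}\big[\mPi(y)+\diag(u)\big]
 &\le&I_K(\nu^*)+\sum_iu_i\nu_i^*
\nonumber\\
 &\le&\Xi(u)+\delta_K.
\end{eqnarray}
If $\delta_K=0$ and $y$ is a maximizer, the Rayleigh quotient equals the lowest eigenvalue. This is (\ref{eig}).

It remains to check the constant. Take a ring of $n>2^K$ states with forward rate $q_+$, backward rate $q_-$, and uniform $\nu$. Then $W=q_++q_-$ and $f_K=|\log(q_+/q_-)|$. Let $y_{i,i+1}=1/y_{i+1,i}=\sqrt{q_-/q_+}$, and make all other off-diagonal entries large. A walk of at most $2^K$ steps along the ring cannot wind around it, so $y\in Y_K$. This gives $W_K\le2\sqrt{q_+q_-}=W/\cosh(f_K/2)$, and completes the proof of (B).

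{\bf\em The levels of the hierarchy |}
At $K=1$ the only constraints are $y_{ij}y_{ji}\ge1$, and $I_1$ is the right side of (\ref{db}). With detailed balance $f_1=0$, and (B) is the result of \cite{cyq}. For a driven chain, $I_1$ is the upper bound of Kaiser, Jack, and Zimmer \cite{kjz}, and the higher levels decrease from it to $I$. If all affinities are at most $\cA$, then $f_K\le2^{-K}\cA$ and
\begin{equation}
 \delta_K\le\frac{\cA^2}{8\cdot4^K}\max_ik_i,
\end{equation}
with no further dependence on the number of states.

General results on sums of nonnegative circuit polynomials \cite{averkov,wang} also lead to descriptions by $2\times2$ blocks. Applied directly to (\ref{ldrf}), they use a separate group of blocks for each cycle, and a chain can have more than $(n-1)!$ cycles. In (\ref{lmi}) all cycles share the same $n^3\lceil\log_2n\rceil$ blocks.

{\bf\em The role of detailed balance |}
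Statements (A) and (B) separate two properties that occur together at equilibrium. The representation of the frequencies as a squared ground state holds for every irreducible chain. Detailed balance is what allows the entropy function to be written out: in a driven two-way chain, the optimization over $y$ carries an algebraic function that radicals cannot express.

The two-way hypothesis in this equivalence cannot be dropped, since a purely one-way ring has $W=m(\prod_i\nu_iq_{i,i+1})^{1/m}$. Statement (A) concerns $I$ as a function, and does not exclude explicit values at special frequencies. We have not determined the exact Galois group for a general network, and we do not claim that the size of (\ref{sdp}) is minimal.

\end{document}
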